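\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\lip}{\mathsf{Lip}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}

\title{Coresets for Constrained Clustering:\\ A Short Proof for General Assignment Constraints}
\author{Claude}
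\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coresets for clustering become harder to analyze when the assignment of points to centers is constrained. Huang, Li, Lu and Wu proved that small coresets exist for $(k,z)$-clustering with capacities, $m$ outliers, and a convex constraint $\calB$ on the assignment vector of each point. Their size bound is $O(m)+\tilde O_z(\lip(\calB)^2(\Lambda+k+\eps^{-1})k^2\eps^{-2z})$, where $\lip(\calB)$ is a transportation constant of $\calB$ and $\Lambda$ is the covering exponent of the metric. We give a short, self-contained proof of their theorem. It yields the stronger bound
\[
O(m)+\tilde O_z\bigl((\Lambda+k\log(1+\lip(\calB)))\cdot k\eps^{-2z}\bigr),
\]
which becomes $O(m)+\tilde O_z(\Lambda k\eps^{-2z})$ when $\calB$ is the simplex.

The proof builds on the dual viewpoint and the pair sampling recently developed for capacity constraints by Prabhu, Schwiegelshohn, Shyam and Waingarten. The key to the general case is that a convex body with finite $\lip(\calB)$ is a polytope with at most $(1+\lip(\calB))^k$ vertices. One symmetrization argument then handles capacities, outliers and $\calB$ together.
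\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the coreset theorem of Huang, Li, Lu and Wu~\cite{HLLW}. In $(k,z)$-clustering, a set $P$ of $n$ points in a metric space $(\calX,d)$ is served by $k$ centers. Sending a unit of mass from a point $p$ to a center $c$ costs $d^z(p,c)$.

\paragraph{General Assignment Constraints}
The model of~\cite{HLLW} restricts the assignment in three ways. Each center receives a prescribed mass. A total mass of $m$ is left unserved, as outliers. Finally, the proportions in which a point is split among the centers must lie in a convex body $\calB$ inside the simplex $\Delta_k$. For instance, $\calB=\{x\in\Delta_k:\|x\|_\infty\le 1/l\}$ makes every point use at least $l$ centers, which is fault-tolerant clustering.

\paragraph{Coresets for Constrained Clustering}
A coreset is a small weighted subset of $P$ that has the same optimal assignment cost as $P$, up to a factor $1\pm\eps$, for all centers and all capacities. The main result of~\cite[Theorem~3.2]{HLLW} constructs one in $O(nk)$ time from an approximate solution. It succeeds with probability $1-\delta$ and has size\footnote{$\tilde O(f)$ hides powers of $\log f$, and $\tilde O_z(f)$ also hides a factor depending only on $z$. In these bounds $\log z$ and $\log\delta^{-1}$ are read as being at least $1$.}
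\begin{align}
&O(m)+2^{O(z\log z)}\,\tilde O\bigl(\lip(\calB)^2(\Lambda+k+\eps^{-1})k^2\eps^{-2z}\bigr)\log\delta^{-1} &&\text{in general},\label{eq:old1}\\
&O(m)+2^{O(z\log z)}\,\tilde O\bigl((\Lambda+\eps^{-1})k^2\eps^{-2z}\bigr)\log\delta^{-1} &&\text{if }\calB=\Delta_k.\label{eq:old2}
\end{align}
The parameters $\lip(\calB)$ and $\Lambda=\Lambda_\eps(\calX)$ are defined in Section~\ref{sec:model}.

That proof is the only one we know of the theorem in this generality, and it has many stages. The data are decomposed into rings and groups, which are analyzed separately. Sampled assignments are repaired to meet the capacities. The capacity vectors are discretized, and iterative size reduction removes a factor $\log n$.

\subsection{Our Contributions}

Our proof uses none of these stages. Apart from elementary convexity and probability, its only outside tool is linear programming duality.

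\begin{theorem}[\textbf{Informal; see Theorem~\ref{thm:main}}]
If $\calB$ is a polytope with $N$ vertices, then $(k,z)$-clustering with capacities, $m$ outliers and structure constraint $\calB$ has an $\eps$-coreset of size
\[
O(m)+\tilde O_z\bigl((\Lambda+\log N)\cdot k\eps^{-2z}\bigr).
\]
Every convex body $\calB\subseteq\Delta_k$ with $\lip(\calB)<\infty$ is a polytope with $N\le(1+\lip(\calB))^k$.
\end{theorem}

\noindent
This contains both~\eqref{eq:old1} and~\eqref{eq:old2}. It saves a factor $k$ in the second term of each, and the dependence on $\lip(\calB)$ becomes logarithmic. It is also easier to apply, because vertices are easy to count.
\begin{itemize}
\item A scaled matroid basis polytope has at most $2^k$ vertices, so the size is $O(m)+\tilde O_z((\Lambda+k)k\eps^{-2z})$. This includes fault-tolerant clustering. The augmenting-path bounds on $\lip(\calB)$ in~\cite[Section~4]{HLLW} are not needed for this conclusion.
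\item If $\calB$ is cut out of $\Delta_k$ by $l$ knapsack inequalities, then $N\le\binom{k+l}{k-1}$. So these constraints admit small coresets, although $\lip(\calB)$ can be arbitrarily large already for $k=3$ and $l=2$~\cite[Section~4.2]{HLLW}.
\end{itemize}

\subsection{Related Work}

Sampling coresets for capacitated clustering go back to Cohen-Addad and Li~\cite{CL19}, who used the rings of Chen~\cite{Chen09}. Braverman et al.~\cite{BCJ22} removed the dependence on $n$ by introducing groups and two-point summaries. Huang, Jiang, Lou and Wu~\cite{HJLW23} adapted that framework to outliers. We follow them in storing the outliers of an approximate solution exactly.

Two recent papers are closest to ours in technique. Prabhu, Schwiegelshohn, Shyam and Waingarten~\cite{PSSW} introduced the analysis of capacitated coresets through the dual of the assignment program. They subtract the value of each dual function at the cluster center, truncate the effect of remote centers, and obtain sizes nearly linear in $k$. Prabhu, Schwiegelshohn and Shyam~\cite{PSS} introduced balanced-pair sampling, which preserves the mass of every cluster while keeping the draws independent. We use all of these ideas, and our algorithm is a minor variant of balanced-pair sampling.

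The main theorems of~\cite{PSSW,PSS} concern $\calB=\Delta_k$ without outliers, in finite, Euclidean, doubling and bounded-pseudodimension metrics. In those settings they are as strong as ours or stronger. For example, \cite{PSS} obtains size $\tilde O(kq\eps^{-2})$ for capacitated $k$-means in doubling dimension $q$, whereas our bound has $\eps^{-4}$. What we add are the steps that reach the full theorem of~\cite{HLLW} while keeping the argument short.

\subsection{Technical Overview}

\paragraph{Handling Assignment Constraints}
By duality, the constrained cost is a supremum, over price vectors $y\in\R^k$, of expressions that are linear in the weights of the points. Each point contributes a minimum over the vertices of $\calB$, and one extra vertex at the origin accounts for outliers. The constant $\lip(\calB)$ is used once, to count these vertices (Lemma~\ref{lem:vertices}).

The prices are unbounded, but they need not be discretized. The sampling error is a bounded, piecewise linear function of $y$, so its maximum occurs at a vertex of a hyperplane arrangement (Lemma~\ref{lem:prices}).

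\paragraph{Handling the Metric}
We compare the sample with an independent copy of itself, following Vapnik and Chervonenkis~\cite{VC71}. Centers then have to be covered only on the sampled points, so $\log n$ never appears.

The covering exponent gives a cover with small relative error, up to an additive shift (Lemma~\ref{lem:cover}). To build it we locate each center by its nearest sampled point, a device familiar from terminal embeddings~\cite{EFN17}. We also use the observation, central to~\cite{HLLW}, that a center interacts with only $O(\log(z/\eps))$ distance scales. The prices absorb the shift. The relative error causes no difficulty because the dual functions are monotone in the distances, so it acts like the margin in a generalization bound~\cite{Bar98}.

\section{Modeling and Definitions}\label{sec:model}

Fix integers $k\ge1$ and $0\le m\le n$, a real $z\ge1$, and $\eps\in(0,1)$. As in~\cite{HLLW}, the dataset $P\subseteq\calX$ is unweighted and a distance can be evaluated in constant time. A convex body is a nonempty compact convex set.

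We identify a weighted subset of $P$ with its weight function $w:P\to\R_{\ge0}$, and write $w[f]=\sum_p w(p)f(p)$. The function $\one_Q$ gives weight one to each point of $Q$, and $\one_p=\one_{\{p\}}$. For $C=(c_1,\dots,c_k)\in\calX^k$, let
\[
D_C(p)=\bigl(d^z(p,c_1),\dots,d^z(p,c_k)\bigr)\in\R^k .
\]

\subsection{General Assignment Constraints and Coresets}

\begin{definition}[\textbf{Constrained cost}]
Let $\calB\subseteq\Delta_k$ be a convex body. For a weight function $w$ of total weight $n$, centers $C\in\calX^k$ and capacities $h\in(n-m)\calB$, define
\[
\cost_z(w,C,\calB,h)=\min\Bigl\{\sum_p w(p)\ip{b_p}{D_C(p)}\ :\ b_p\in\conv(\calB\cup\{0\}),\ \sum_p w(p)b_p=h\Bigr\}.
\]
\end{definition}

\noindent
The assignment function of~\cite{HLLW} is $\sigma(p,\cdot)=w(p)b_p$, and $1-\|b_p\|_1$ is the fraction of $p$ treated as an outlier. When $m=0$, every point of positive weight has $b_p\in\calB$. The program is always feasible, since we may take $b_p=h/n$.

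\begin{definition}[\textbf{Coreset}]
A weight function $w$ on $P$ of total weight $n$ is an \emph{$(\eps,\calB,m)$-coreset} if
\[
\cost_z(w,C,\calB,h)\in(1\pm\eps)\cost_z(\one_P,C,\calB,h)\qquad\text{for all }C\in\calX^k,\ h\in(n-m)\calB .
\]
Its size is the number of points of positive weight.
\end{definition}

\subsection{The Lipschitz Constant and the Covering Exponent}

The next two definitions restate those of~\cite[Section~3]{HLLW}. In the first, the coefficients $\mu_i$ are the row sums of the assignment function used there.

\begin{definition}[\textbf{Lipschitz constant}]\label{def:lip}
$\lip(\calB)$ is the least $L\in[1,\infty]$ with the following property. Whenever $h=\sum_i\mu_ib_i$ is a finite convex combination of points $b_i\in\calB$, and $h'\in\calB$, there are $b_i'\in\calB$ with
\[
\sum_i\mu_ib_i'=h'\qquad\text{and}\qquad\sum_i\mu_i\|b_i-b_i'\|_1\le L\|h-h'\|_1 .
\]
\end{definition}

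\begin{definition}[\textbf{Covering exponent}]\label{def:cover}
Let $R\subseteq\calX$ be finite, let $q\in\calX$, and put $r_{\max}=\max_{p\in R}d(p,q)$. Let $U$ be the closed ball of radius $48zr_{\max}/\eps$ around $q$. A \emph{covering} of $(R,q)$ is a subset of $U$ that contains, for each $c\in U$, a point $c'$ with
\[
|d(p,c)-d(p,c')|\le\frac{\eps r_{\max}}{12z}\qquad\text{for all }p\in R .
\]
The \emph{covering exponent} $\Lambda=\Lambda_\eps(\calX)$ is the least integer $\Lambda\ge1$ such that every $(R,q)$ with $|R|\ge2$ has a covering of size $O(|R|^\Lambda)$, with an absolute implied constant.
\end{definition}

\section{Coresets for Clustering with General Assignment Constraints}

The construction starts from a rough solution of the problem with outliers and no other constraint.

\begin{definition}[\textbf{$(\alpha,\beta,\gamma)$-Approximation}]
Let $\OPT$ be the infimum, over $C\in\calX^k$, of the sum of the $n-m$ smallest values $d^z(p,C)$, $p\in P$. For $\alpha,\beta,\gamma\ge1$, a set $C^\star$ of at most $\beta k$ centers is an \emph{$(\alpha,\beta,\gamma)$-approximation} if the values $d^z(p,C^\star)$ sum to at most $\alpha\,\OPT$ after the $\lceil\gamma m\rceil$ largest are discarded.
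\end{definition}

\begin{theorem}[\textbf{Main theorem}]\label{thm:main}
Let $\eps,\delta\in(0,1)$, and let $\calB\subseteq\Delta_k$ be a polytope with $N$ vertices. Given $P$ and a $(2^{O(z)},O(1),O(1))$-approximation $C^\star$, a randomized algorithm runs in $O(nk)$ time and, with probability at least $1-\delta$, returns an $(\eps,\calB,m)$-coreset of size
\begin{equation}\label{eq:size}
O(m)+2^{O(z\log 2z)}\,\eps^{-2z}\Bigl(k\Lambda\log^2\frac{2k\Lambda}{\eps}+k\log N+\log\frac1\delta\Bigr).
\end{equation}
The same holds for every convex body $\calB\subseteq\Delta_k$ with $\lip(\calB)<\infty$, with $k\log N$ replaced by $k^2\log(1+\lip(\calB))$. For $\calB=\Delta_k$, the term $k\log N$ can be omitted. In particular, the bounds~\eqref{eq:old1} and~\eqref{eq:old2} hold.
\end{theorem}

\noindent
As in~\cite{HLLW}, the algorithm needs upper bounds on the parameters in order to choose its sample size. It uses nothing else about $\calB$.

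For $p\in\calX$, let $a_p$ be a nearest point of $C^\star$, with ties broken by a fixed rule, and let $r_p=d(p,a_p)$. We also fix three constants:
\[
\lambda=e^{0.3\eps},\qquad K=2\Bigl(1+\frac{20z}{\eps}\Bigr)^{z-1},\qquad \xi=\frac{\eps}{10\alpha}.
\]

\subsection{The Coreset Construction Algorithm}

Algorithm~\ref{alg} samples points in proportion to their cost. Each sample is completed to a fixed total weight by a cheap point of the same cluster. Unlike the balanced pairs of~\cite{PSS}, these pairs do not preserve the cost of the cluster exactly, and we do not need them to.

\begin{algorithm}[ht]
\caption{Pair sampling}\label{alg}
\begin{algorithmic}[1]
\Require $P$, an $(\alpha,\beta,\gamma)$-approximation $C^\star$, and an integer $s\ge\beta k$.
\State Let $P_0$ consist of the $\min(n,\lceil\gamma m\rceil)$ points with the largest $r_p$, together with the points with $r_p=0$. Put $Q=P\setminus P_0$. If $Q=\emptyset$ or $s\ge n$, return $\one_P$.
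\State Partition $Q$ into nonempty clusters $Q_i$ according to $a_p$. Set
\[
A_i=\sum_{p\in Q_i}r_p^z,\qquad A=\sum_iA_i,\qquad \bar A_i=A_i/|Q_i|,\qquad s_i=\lceil sA_i/A\rceil .
\]
\State For each $i$, repeat the following $s_i$ times, with all draws independent. Draw $p\in Q_i$ with probability $r_p^z/A_i$, and draw $q$ uniformly from $\{q\in Q_i:r_q^z\le\bar A_i\}$. Set $\theta=\bar A_i/r_p^z$ if $r_p^z>\bar A_i$, and $\theta=0$ otherwise. Form the \emph{pair}
\[
\frac{|Q_i|}{s_i}\bigl(\theta\one_p+(1-\theta)\one_q\bigr).
\]
\State Call the pairs $\nu_1,\dots,\nu_M$, and put $\nu=\sum_j\nu_j$. Return $w=\one_{P_0}+\nu$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[\textbf{Properties of the pairs}]\label{lem:pairs}
We have $M\le2s$ and $\E\nu=\one_Q$. Each $\nu_j$ is nonnegative, its cluster and its total weight are not random, and $\sum_p\nu_j(p)r_p^z\le2A/s$.
\end{lemma}

\begin{proof}
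First, $M=\sum_is_i\le s+\beta k\le2s$. Next, consider $\theta\one_p+(1-\theta)\one_q$, which is nonnegative and has total weight one. A point $x\in Q_i$ with $r_x^z>\bar A_i$ receives expected weight $(r_x^z/A_i)(\bar A_i/r_x^z)=1/|Q_i|$. The rest of the expected weight is spread evenly over the other points of $Q_i$, so each of them also receives $1/|Q_i|$. Hence $\E\nu=\one_Q$. Finally, $\theta r_p^z+(1-\theta)r_q^z\le2\bar A_i$, so the pair has cost at most $2A_i/s_i\le2A/s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}: Performance Analysis of Algorithm~\ref{alg}}

The following lemma, proved in Section~\ref{sec:vertices}, reduces the theorem to polytopes.

\begin{lemma}[\textbf{Number of vertices}]\label{lem:vertices}
A convex body $\calB\subseteq\Delta_k$ with $\lip(\calB)<\infty$ is a polytope with at most $(1+\lip(\calB))^k$ vertices.
\end{lemma}

From now on, let $\calB$ be a polytope with vertex set $V$, where $|V|=N$. Define
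\[
\phi(x)=\min_{v\in V\cup\{0\}}\ip{v}{x}\qquad(x\in\R^k).
\]
Every $v$ here is nonnegative and has $\|v\|_1\le1$. Therefore $\phi$ is nondecreasing in each coordinate and is $1$-Lipschitz for the $\ell_\infty$ norm.

\begin{lemma}[\textbf{Dual form of the cost}]\label{lem:dual}
For every $t>0$,
\[
t\cdot\cost_z(w,C,\calB,h)=\sup_{y\in\R^k}\Bigl(\ip{y}{h}+\sum_pw(p)\,\phi\bigl(tD_C(p)-y\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
The left side is the value of a feasible and bounded linear program with cost vectors $tD_C(p)$. Dualize the constraint $\sum_pw(p)b_p=h$ with multiplier $y$. The Lagrangian is $\ip{y}{h}+\sum_pw(p)\ip{b_p}{tD_C(p)-y}$. Minimizing it over each $b_p\in\conv(V\cup\{0\})$ gives the expression on the right, and strong duality gives equality.
\end{proof}

For $C\in\calX^k$ and $y\in\R^k$, define a lower and an upper dual function by
\[
F^-_{C,y}(p)=\phi\bigl(\lambda^{-1}D_C(p)-y\bigr),\qquad F^+_{C,y}(p)=\phi\bigl(\lambda D_C(p)-y\bigr).
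\]
By monotonicity, $F^-_{C,y}\le F^+_{C,y}$. The next lemma is proved in Section~\ref{sec:error}.

\begin{lemma}[\textbf{Error analysis for the dual functions}]\label{lem:error}
There is a choice of $s$, bounded by the second term of~\eqref{eq:size}, for which the following holds with probability at least $1-\delta$. For all $C\in\calX^k$ and $y\in\R^k$,
\[
\nu[F^-_{C,y}]\le\one_Q[F^+_{C,y}]+\xi A\qquad\text{and}\qquad\one_Q[F^-_{C,y}]\le\nu[F^+_{C,y}]+\xi A .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove if the algorithm returns in Line~1. Otherwise $w$ has total weight $n$, and its size is at most $\lceil\gamma m\rceil+\beta k+4s$. Assume the event of Lemma~\ref{lem:error}. Fix $C$ and $h$, and let $X_w$ and $X_P$ be the costs of $w$ and $\one_P$.

To both inequalities of Lemma~\ref{lem:error}, add the inequality
\[
\ip{y}{h}+\one_{P_0}[F^-_{C,y}]\le\ip{y}{h}+\one_{P_0}[F^+_{C,y}],
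\]
and take the supremum over $y$. By Lemma~\ref{lem:dual},
\[
\lambda^{-1}X_w\le\lambda X_P+\xi A\qquad\text{and}\qquad\lambda^{-1}X_P\le\lambda X_w+\xi A .
\]
A feasible assignment of $P$ serves mass $n-m$ and takes at most one unit from each point, so $X_P\ge\OPT$. Since $A\le\alpha\,\OPT$, we get $\xi A\le\eps X_P/10$. Therefore
\[
\bigl(e^{-0.6\eps}-0.1\eps\bigr)X_P\le X_w\le\bigl(e^{0.6\eps}+0.14\eps\bigr)X_P .
\]
For $\eps\le1$ we have $e^{-0.6\eps}\ge1-0.6\eps$ and $e^{0.6\eps}\le1+0.83\eps$. Hence $X_w\in(1\pm\eps)X_P$.

Computing all $a_p$ takes $O(nk)$ time, and $P_0$ is found by linear-time selection. With alias tables~\cite{Vos91}, the draws take $O(n+s)=O(n)$ time in total.

The statement for convex bodies follows from Lemma~\ref{lem:vertices}. For $\calB=\Delta_k$ we have $N=k$, so $k\log N$ is absorbed by the term before it.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:error}: Error Analysis for the Dual Functions}\label{sec:error}

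We need a finite set of centers and a finite set of prices. The centers are supplied by the following lemma, which is proved in Section~\ref{sec:cover}.

\begin{lemma}[\textbf{Relative cover}]\label{lem:cover}
For every finite $T$ with $C^\star\subseteq T\subseteq\calX$ and $|T|\ge2$, there is a family $\calG_T$ of functions $T\to\R$ with $\log|\calG_T|=O(\Lambda\log|T|\log(2z/\eps))$ such that:
\begin{enumerate}
\item[(a)] for every $c\in\calX$, there are $g\in\calG_T$ and $\tau\in\R$ with
\[
\lambda^{-1}d^z(p,c)\le g(p)+\tau\le\lambda\, d^z(p,c)\qquad\text{for all }p\in T;
\]
\item[(b)] $|g(p)-g(a_p)|\le Kr_p^z$ for all $g\in\calG_T$ and $p\in T$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\textbf{Few prices suffice}]\label{lem:prices}
For any $x_1,\dots,x_t\in\R^k$, there is a set $Y\subseteq\R^k$ of at most $(tN^2+k)^k$ points with the following property. Every real linear combination of the functions $y\mapsto\phi(x_i-y)$ that is bounded above attains its maximum at a point of $Y$.
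\end{lemma}

\begin{proof}
Take the $k$ coordinate hyperplanes, and the hyperplanes $\{y:\ip{v-v'}{x_i-y}=0\}$ for $i\le t$ and distinct $v,v'\in V\cup\{0\}$. There are at most $tN^2+k$ of them. They cut $\R^k$ into closed polyhedra, on each of which every $\phi(x_i-y)$ is affine. Each polyhedron lies in an orthant, so it contains no line. An affine function that is bounded above on such a polyhedron attains its maximum at a vertex. Let $Y$ be the set of all these vertices. Each of them is determined by $k$ of the hyperplanes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
Let $\nu'=\sum_j\nu_j'$ be an independent copy of $\nu$. Let $T$ be the union of $C^\star$ and the supports of all the $\nu_j$ and $\nu_j'$. Then $|T|\le4M+\beta k\le9s$. We view each $G\in\calG_T^k$ as a map $T\to\R^k$, and define
\[
X_j(G,y)=\sum_{p\in T}\bigl(\nu_j(p)-\nu_j'(p)\bigr)\,\phi\bigl(G(p)-y\bigr),\qquad
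W(\nu,\nu')=\max_{G\in\calG_T^k}\ \sup_{y\in\R^k}\ \sum_{j=1}^MX_j(G,y).
\]
The pairs $\nu_j$ and $\nu_j'$ have the same total weight and lie in the same cluster, say with center $a$. So subtracting the constant $\phi(G(a)-y)$ from every $\phi(G(p)-y)$ does not change $X_j$. The Lipschitz property of $\phi$, Lemma~\ref{lem:cover}(b) and Lemma~\ref{lem:pairs} now give
\begin{equation}\label{eq:bounded}
|X_j(G,y)|\le K\sum_p\bigl(\nu_j(p)+\nu_j'(p)\bigr)r_p^z\le\frac{4KA}{s}.
\end{equation}

\paragraph{Reduction to $W$}
Fix $C$ and $y$. Applying Lemma~\ref{lem:cover}(a) to each center gives $G\in\calG_T^k$ and $\tau\in\R^k$ with $\lambda^{-1}D_C\le G+\tau\le\lambda D_C$ on $T$. Since $\phi$ is monotone,
\[
F^-_{C,y}(p)\le\phi\bigl(G(p)-(y-\tau)\bigr)\le F^+_{C,y}(p)\qquad\text{for all }p\in T .
\]
The weights are nonnegative, so $\nu[F^-_{C,y}]-\nu'[F^+_{C,y}]\le W(\nu,\nu')$. The same holds with $\nu$ and $\nu'$ exchanged. Taking the expectation over $\nu'$, and using $\E\nu'=\one_Q$, we obtain
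\begin{align*}
Z_1&:=\sup_{C,y}\bigl(\nu[F^-_{C,y}]-\one_Q[F^+_{C,y}]\bigr)\le\E_{\nu'}W(\nu,\nu'),\\
Z_2&:=\sup_{C,y}\bigl(\one_Q[F^-_{C,y}]-\nu[F^+_{C,y}]\bigr)\le\E_{\nu'}W(\nu',\nu).
\end{align*}
By Jensen's inequality, $\E e^{uZ_i}\le\E e^{uW}$ for $i=1,2$ and every $u>0$.

\paragraph{Concentration of $W$}
Exchanging $\nu_j$ with $\nu_j'$ preserves the joint distribution of the pairs, leaves $T$ unchanged, and negates $X_j$. Hence $W$ has the same distribution as $\max_G\sup_y\sum_j\sigma_jX_j(G,y)$, where the $\sigma_j\in\{\pm1\}$ are independent uniform signs.

Condition on the pairs. For each $G$, apply Lemma~\ref{lem:prices} to the vectors $G(p)$, $p\in T$. By~\eqref{eq:bounded}, the signed sum is bounded in $y$. So its supremum is attained on a set of at most $(10sN^2)^k$ prices, and this set does not depend on the signs. We are left with a maximum over at most $H$ choices of $(G,y)$, for a nonrandom $H$ with
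\[
\ln H=O\bigl(k\Lambda\log(2z/\eps)\log(2s)+k\log N\bigr).
\]
Bound the maximum of the exponentials by their sum. Using $\cosh x\le e^{x^2/2}$, \eqref{eq:bounded} and $M\le2s$, we get
\[
\E e^{uW}\le H\exp\Bigl(\frac{M}{2}\Bigl(\frac{4uKA}{s}\Bigr)^2\Bigr)\le H\exp\Bigl(\frac{16u^2K^2A^2}{s}\Bigr).
\]
Markov's inequality with $u=\xi s/(32K^2A)$ gives
\[
\Pr[Z_i>\xi A]\le H\exp\Bigl(-\frac{\xi^2s}{64K^2}\Bigr)\qquad(i=1,2).
\]

\paragraph{Choice of $s$}
It suffices that $s\ge\beta k$ and $s\ge64K^2\xi^{-2}\ln(2H/\delta)$. Since $\alpha=2^{O(z)}$, we have $K^2\xi^{-2}=2^{O(z\log2z)}\eps^{-2z}$. The factor $\log(2s)$ in $\ln H$ is removed by the inequality $b\ln s\le s/2+b\ln(2b)$, valid for all $b>0$. The resulting $s$ is bounded by the second term of~\eqref{eq:size}.
\end{proof}

\section{Bounding the Number of Vertices by $\lip(\calB)$}\label{sec:vertices}

A finite Lipschitz constant forces every extreme point to be sharp, and there is room for only a bounded number of sharp points.

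\begin{proof}[Proof of Lemma~\ref{lem:vertices}]
Let $L=\lip(\calB)$. We may assume that $\calB$ has more than one point. Let $v$ be an extreme point, and apply Definition~\ref{def:lip} with $h'=v$. Every $b_i'$ with $\mu_i>0$ must equal $v$, so
\[
\sum_i\mu_i\|b_i-v\|_1\le L\,\Bigl\|\sum_i\mu_i(b_i-v)\Bigr\|_1 .
\]
By homogeneity, this holds for all $\mu_i\ge0$ and $b_i\in\calB$. Consequently, every convex combination of the unit vectors $(b-v)/\|b-v\|_1$, for $b\in\calB\setminus\{v\}$, has $\ell_1$ norm at least $1/L$. Separate their convex hull from the open $\ell_1$ ball of radius $1/L$. This gives a vector $y_v$ with $\|y_v\|_\infty=1$ and
\[
\ip{y_v}{b-v}\ge\frac{\|b-v\|_1}{L}\qquad\text{for all }b\in\calB .
\]
For distinct extreme points $v$ and $v'$, adding two such inequalities gives
\[
\ip{y_v-y_{v'}}{v'-v}\ge\frac{2\|v'-v\|_1}{L},\qquad\text{and hence}\qquad\|y_v-y_{v'}\|_\infty\ge\frac2L .
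\]
The open cubes of side $2/L$ centered at the points $y_v$ are therefore disjoint. They all lie in a cube of side $2+2/L$. Comparing volumes shows that there are at most $(1+L)^k$ extreme points. A convex body is the convex hull of its extreme points, which completes the proof.
\end{proof}

\section{Bounding the Relative Cover by $\Lambda_\eps(\calX)$}\label{sec:cover}

We first obtain property~(a) of Lemma~\ref{lem:cover} with a little room to spare. We then spend that room to enforce property~(b).

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Put $\eta=\eps/(48z)$. For every $(R,q)$ with $R\subseteq T$, $|R|\ge2$ and $q\in T$, fix one covering of size $O(|T|^\Lambda)$.

\paragraph{Approximating a Center}
Given $c\in\calX$, let $q$ be a nearest point of $T$ to $c$. Let $\rho$ be $d(q,c)$ rounded up to an integer power of $1+\eta$, with $\rho=0$ if $c=q$. For $p\in T$ we have $d(q,c)\le d(p,c)$, and therefore
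\[
\rho\le2d(p,c)\qquad\text{and}\qquad d(p,q)\le2d(p,c).
\]
We define an estimate $\tilde d(p)$ of $d(p,c)$ in three cases.
\begin{itemize}
\item \emph{Inner points, with $d(p,q)\le\eta\rho$.} Set $\tilde d(p)=\rho$. The error is at most $d(p,q)+\eta\rho\le2\eta\rho\le4\eta\,d(p,c)$.

\item \emph{Outer points, with $d(p,q)>\rho/\eta$.} Set $\tilde d(p)=(d^z(p,q)+\rho^z)^{1/z}$. Both $\tilde d(p)$ and $d(p,c)$ are within $\rho$ of $d(p,q)$. So the error is at most $2\rho\le2\eta\,d(p,q)\le4\eta\,d(p,c)$.

\item \emph{Middle points, which are all the others.} Divide them into $O(\log\eta^{-1})$ classes according to $\lceil\log_{6/5}d(p,q)\rceil$. For a nonempty class $R$, consider the covering of $(R\cup\{q\},q)$. It applies to $c$, because $d(q,c)\le\rho\le r_{\max}/\eta$. Let $c_R$ be the point it provides for $c$, and set $\tilde d(p)=d(p,c_R)$ for $p\in R$. Since $r_{\max}\le\frac65d(p,q)\le\frac{12}5d(p,c)$, the error is at most $\frac{\eps}{5z}d(p,c)$.
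\end{itemize}
In every case $\tilde d(p)\in(1\pm\frac{\eps}{5z})\,d(p,c)$. Put $\tau=\rho^z$ and $g=\tilde d^{\,z}-\tau$. Since $1-x\ge e^{-5x/4}$ for $0\le x\le1/5$,
\begin{equation}\label{eq:relative}
e^{-\eps/4}d^z(p,c)\le g(p)+\tau\le e^{\eps/4}d^z(p,c)\qquad\text{for all }p\in T .
\end{equation}

\paragraph{Counting the Functions}
There are $|T|$ choices of $q$. The function $g$ equals $0$ on inner points and $d^z(\cdot,q)$ on outer points. If there are no middle points, $g$ is thus determined by $q$ and the number of inner points.

Otherwise, $\rho$ is a power of $1+\eta$ within a factor $1/\eta$ of some positive distance $d(p,q)$. This leaves $O(|T|\eta^{-1}\log\eta^{-1})$ choices of $\rho$. Together, $q$ and $\rho$ determine the three cases and the $O(\log\eta^{-1})$ classes $R$. Each class has $O(|T|^\Lambda)$ choices of $c_R$. In total, the logarithm of the number of functions $g$ is $O(\Lambda\log|T|\log\eta^{-1})$.

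\paragraph{Truncation}
For each such $g$, let $\bar g(p)$ be the point of the interval
\[
I_p=\bigl[g(a_p)-Kr_p^z,\ g(a_p)+Kr_p^z\bigr]
\]
that is closest to $g(p)$. Let $\calG_T$ be the family of all the functions $\bar g$. Since $\bar g=g$ on $C^\star$, property~(b) holds.

It remains to check~(a). By convexity, $(x+x')^z\le(1+t)^{z-1}x^z+(1+1/t)^{z-1}x'^z$ for $x,x'\ge0$ and $t>0$. Taking $t=\eps/(20z)$ and using the triangle inequality gives
\[
d^z(p,c)\le e^{\eps/20}d^z(a_p,c)+\tfrac K2r_p^z,\qquad d^z(a_p,c)\le e^{\eps/20}d^z(p,c)+\tfrac K2r_p^z .
\]
Combine these with~\eqref{eq:relative} at the point $a_p\in T$. Since $\lambda=e^{\eps/4}e^{\eps/20}$ and $e^{\eps/4}\le2$,
\[
\lambda^{-1}d^z(p,c)\le g(a_p)+\tau+Kr_p^z,\qquad g(a_p)+\tau-Kr_p^z\le\lambda\,d^z(p,c).
\]
These inequalities say that $I_p$ meets the interval $J_p=[\lambda^{-1}d^z(p,c)-\tau,\ \lambda\,d^z(p,c)-\tau]$. By~\eqref{eq:relative}, $g(p)\in J_p$. The point of $I_p$ closest to $g(p)$ then also lies in $J_p$, which is~(a).
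\end{proof}

\begin{remark}[\textbf{Euclidean spaces}]
The cover is needed only on the set $T$, which has $O(s)$ points. So dimension reduction also requires no iteration. For $T\subseteq\R^d$, Narayanan and Nelson~\cite{NN19} give a map from $\R^d$ to $\R^{d'}$, with $d'=O(z^2\eps^{-2}\log|T|)$, that preserves the distance from every point of $T$ to every point of $\R^d$ within a factor $1+\eps/(100z)$. A volume argument gives $\Lambda_{\eps/2}(\R^{d'})=O(d'\log(2z/\eps))$.

Approximating the centers in $\R^{d'}$ with accuracy $\eps/2$ therefore yields~\eqref{eq:relative} in $\R^d$, and the rest of the proof is unchanged. For constant $\delta$, the coreset has size $O(m)+\tilde O_z((\eps^{-2}+\log N)\,k\eps^{-2z})$, independently of $d$. For $\calB=\Delta_k$, $m=0$ and $z\in\{1,2\}$, this is the Euclidean bound of~\cite{PSSW}.
\end{remark}

\end{document}
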